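# In Large Markets, One Spare Seat Makes Deferred Acceptance Obviously Strategyproof with High Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one-to-one markets, deferred acceptance (DA) has an obviously strategyproof (OSP) implementation only when priorities are nearly identical (Ashlagi and Gonczarowski, 2018; Thomas, 2021). We ask how much of this obstruction survives in large school choice markets, with a fixed number of schools, capacities proportional to the number $n$ of applicants, and independent preferences with full support.

We find that at most one seat's worth survives. For *every* set of priorities, some OSP mechanism outputs *exactly* the DA matching with probability $1-\tilde O(n^{-1/2})$, and this exponent is optimal. In the remaining event, the mechanism may need a single extra seat in the whole market. We also completely classify the markets in which OSP mechanisms can be stable with high probability without that seat.

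## 1 Introduction

Deferred acceptance (DA) is widely used in school choice because it is stable and strategyproof. Applicants nevertheless misreport their preferences to it [HMRS17]. A designer would therefore like a stable mechanism that is *obviously* strategyproof (OSP) [Li17]: whenever an applicant acts, the worst result of acting truthfully should be at least as good as the best result of deviating.

The known answers are discouraging. Ashlagi and Gonczarowski [AG18] proved that no stable mechanism is OSP in general, and that this holds for almost all priorities in large one-to-one markets. Thomas [Tho21] then classified the one-to-one priorities for which DA is OSP, and found that they may differ only by swaps of adjacent applicants. He concluded that simple and practical stable mechanisms call for a new definition of simplicity.

These impossibility proofs find a few applicants, competing for a few seats, none of whom can be questioned first. They do not show that such a standoff is likely when schools are large. This suggests our question: *in a large market, when can an OSP mechanism produce the DA matching with high probability?* We relax neither the incentive constraint nor the meaning of success. The mechanism must be OSP at every node, and it fails if even one applicant is misplaced.

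A *large market* has a fixed number of schools, capacities proportional to the number $n$ of applicants, and independent preferences with full support. Priorities are arbitrary, and an applicant's preference distribution may depend on her priorities in any way. A mechanism is *feasible* if it never exceeds a capacity. It *has one spare seat* if its total excess over all capacities is never more than one.

We show that one spare seat always suffices. Whether it is needed depends on a simple count. Call a school *selective* if it rejects someone during DA. An applicant *qualifies* for a school if she has higher priority than everyone it rejects. She is *captive* in a set $S$ of schools if she qualifies for exactly one school in $S$. Define the random variable

$$\sigma=\min_{S}\ \#\{\text{applicants captive in }S\},$$

where $S$ ranges over nonempty sets of selective schools ($\sigma=\infty$ if there are none).

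For an example, take three equal groups $A,B,C$ of applicants with uniformly random preferences, and three schools with $17n/72$ seats each and priorities

$$1: A\succ B\succ C,\qquad 2: B\succ C\succ A,\qquad 3: C\succ A\succ B. \tag{$*$}$$

With high probability, every school is selective but rejects only from its bottom group. Everyone then qualifies for at least two schools, so $\sigma=0$. By contrast, if priorities come from independent lotteries and no school is on the verge of being selective, then $\sigma\to\infty$ (Corollary 4.4).

**Main Theorem.** *In every large market, some OSP mechanism with one spare seat outputs the DA matching with probability $1-\tilde O(n^{-1/2})$. The exponent $1/2$ cannot be improved in general. Moreover, in every large market the following are equivalent:*

1. *Some feasible OSP mechanism outputs the DA matching with probability $1-o(1)$.*
2. *Some feasible OSP mechanism outputs a stable matching with probability $1-o(1)$.*
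3. *The mechanism $\mathtt{Anchor}$ of Section 3 outputs the DA matching with probability $1-o(1)$.*
4. *$\sigma\to\infty$ in probability.*

Thus in $(*)$ every feasible OSP mechanism is unstable with probability bounded away from zero, yet one seat that is almost never used removes the problem. Appendix C extends the spare-seat result, at a slower rate and for almost all capacities, to arbitrary independent preferences.

### 1.1 Intuition and layout of the proof

DA gives each applicant her favorite school among those whose *cutoff* she clears. A forecast of demand locates the cutoffs approximately. Applicants far from every cutoff can then simply pick from a menu. Their picks sharpen the forecast, which lets more applicants pick. Eventually only $O(\log n)$ applicants remain.

These applicants might form one of the non-OSP patterns of [Tho21]. However, the cutoffs of different schools fluctuate against each other on the scale $\sqrt n$. So, whatever the priorities, each remaining applicant is very likely to be in doubt at only *one* school. She can wait at that school while all her other options are guaranteed, and this is OSP. Rejection chains among the waiting applicants then finish the DA matching exactly.

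The guarantees must be honored on *every* preference profile. During a rejection chain inside a set $S$ of full schools, there is one applicant too many. If nobody in the chain chooses to leave $S$, an extra seat is needed. A captive applicant can substitute for that seat, since she can be removed without being offered another school in $S$. For the converse, we show that when captives are few, a mechanism that usually succeeds must at some node guarantee more seats in $S$ than exist.

### 1.2 Discussion

In our mechanisms no applicant moves more than twice, and all but $O(\log n)$ applicants just pick once from a menu. The designer needs each applicant's preference distribution only up to a small constant error. Incentives and the capacity guarantees hold even if this forecast is entirely wrong. So in large markets, Li's original definition is compatible with diverse priorities.

The results are asymptotic, and our constants grow quickly with the number of schools. We leave open what happens when that number grows with $n$, and what is possible with no forecast.

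### 1.3 Additional related work

We use the cutoff description of stable matchings and the large-market regime of Azevedo and Leshno [AL16]. The closest positive result is by Immorlica, Leshno, Lo and Lucier [ILLL20]. They study costly information acquisition and obtain approximately optimal outcomes by posting estimated cutoffs. Our first phase builds on that idea and, like re-solving methods in revenue management [JK12], updates the estimate as demand is revealed. The exact outcome and the classification need the further arguments given here.

Other large-market results weaken the incentive constraint [KP09, AB19], and small capacity changes are known to restore stability with couples [NV18]. Our waiting applicants are a form of the "lurkers" of [BG17], and their moves are clinch-or-pass moves as in [PT23]. Sets of schools with no captives are analogous to the stopping sets of coding theory [DPT+02]. For OSP top trading cycles see [Tro19], and for other approaches to the simplicity of DA see [GHT23, NS26].

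## 2 Preliminaries and prior results

### 2.1 Mechanisms and obvious strategyproofness

There are $n$ applicants and a set $X$ of $m$ schools. School $x$ has capacity $q_x$ and gives the applicants distinct ranks $\rho_x(i)\in\{1,\dots,n\}$, with $1$ the best. A *type* is a strict order on $X\cup\{\emptyset\}$, where $\emptyset$ means being unmatched. We write $(x,y)$, $(x)$ and $()$ for fixed types that rank exactly the listed schools above $\emptyset$, in the listed order. The favorite of type $t$ in a set $A$ is $\mathrm{fav}_t(A)$. A *profile* $P$ lists a type for each applicant.

As in [AG18, Tho21], a *mechanism* is a finite rooted tree. Each node $h$ carries a nonempty set $T_i(h)$ of types for each applicant $i$, and at the root this set contains all types. At an internal node one applicant moves: the children partition her set and inherit all other sets. Each leaf assigns every applicant an outcome in $X\cup\{\emptyset\}$. A profile thus follows a path to a leaf. Type $t\in T_i(h)$ *can receive $o$ below $h$* if some leaf $h'$ at or below $h$ has $t\in T_i(h')$ and assigns $o$ to $i$.

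**Definition 2.1** ([Li17]). A mechanism is *OSP* if, whenever types $t,t'$ of the mover go to different children $g,g'$, type $t$ weakly prefers everything it can receive below $g$ to everything $t'$ can receive below $g'$.

OSP mechanisms are strategyproof. By averaging, our impossibility results also cover lotteries over OSP mechanisms.

### 2.2 Stable matchings and cutoffs

An assignment is *stable* if it respects capacities, nobody prefers $\emptyset$ to her outcome, and nobody prefers a school that has an empty seat or admits a lower-priority applicant. We use three classical facts.

- DA outputs a stable matching that every applicant weakly prefers to every other stable matching [GS62].
- All stable matchings match the same applicants [GS85].
- DA is strategyproof [DF81, Rot82]. Hence $\mathrm{DA}_i(t,P_{-i})=\mathrm{fav}_t(A_i(P))$, where the *menu* $A_i(P)$ is the set of outcomes $i$ can obtain against $P_{-i}$.

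For a vector $z\in\mathbb Z_{\ge0}^X$ of *cutoffs*, the *budget set* of $i$ is $B_i(z)=\{\emptyset\}\cup\{x:\rho_x(i)\le z_x\}$. She *demands* her favorite element of it. To account for empty seats, let ranks $n+1,n+2,\dots$ at each school $x$ be held by fictitious applicants of type $(x)$. Let $D_x(z)$ count the real and fictitious applicants who demand $x$.

Raising $z_x$ by one raises $D_x$ by zero or one, and raises no other coordinate of $D$. Also, for any $z,z'$ and $Y=\{x:z'_x>z_x\}$,

$$\sum_{x\in Y}\big(D_x(z')-D_x(z)\big)\ \ge\ \#\{(x,k): z_x<k\le z'_x,\ \text{the holder of rank $k$ at $x$ has type }(x)\}. \tag{1}$$

This holds applicant by applicant. Anyone demanding a school in $Y$ at $z$ also demands one at $z'$, and those counted on the right demand one only at $z'$.

The next lemma is standard (see [AL16, WR18]).

**Lemma 2.2.** *The set $\{z:D(z)\le q\}$ has a greatest element $z^*$. It satisfies $D(z^*)=q$ and $q_x\le z^*_x\le n+q_x$, and DA gives each applicant her demand at $z^*$.*

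*Proof.* We have $z_x-n\le D_x(z)\le z_x$, so the set is finite and contains $0$. It is closed under coordinatewise maximum, so $z^*$ exists. If $D_x(z^*)<q_x$, we could raise $z^*_x$. Hence $D(z^*)=q$, and the bounds follow.

An applicant who prefers $x$ to her demand has $\rho_x(i)>z^*_x$, so $x$ is filled by real applicants who outrank her. Thus the demands form a stable matching. Given any stable $\nu$, let $z_x+1$ be the best rank of an applicant who prefers $x$ to her outcome in $\nu$, with $z_x=n$ if there is none. The demands at $z$ form $\nu$. So $z\le z^*$, and everyone weakly prefers her demand at $z^*$. ∎

If $z^*_x<n$, maximality implies that the applicant of rank $z^*_x+1$ prefers $x$ to her outcome. So $x$ is selective exactly when $z_x^*<n$, and $i$ qualifies for $x$ exactly when $x\in B_i(z^*)$.

### 2.3 Large markets

**Definition 2.3.** A *large market* is a sequence of markets indexed by $n$, with $m$ and some $\delta>0$ fixed, such that $\delta n\le q_x\le n$ for all $x$, types are independent, and every applicant has every type with probability at least $\delta$.

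Throughout, $n$ is sufficiently large, constants may depend on $m$ and $\delta$, and $\tilde O$ hides powers of $\log n$.

**Definition 2.4.** Given $z$ and $L$, a real applicant $i$ is *near* $x$ if $|\rho_x(i)-z_x|\le L$. The vector $z$ is *$L$-generic* if:

- **(G1)** no applicant is near two schools;
- **(G2)** $|z_x-n|>L$ for every $x$;
- **(G3)** if $i$ is near $x$, then each of $B_i(z)\cup\{x\}$ and $B_i(z)\setminus\{x\}$ is the budget set at $z$ of more than $L$ real applicants.

**Lemma 2.5.** *In any large market, if $1\le L=O(\log n)$, then $z^*$ is $L$-generic with probability $1-\tilde O(n^{-1/2})$.*

We prove this in Appendix A.

## 3 Proof that one spare seat, or many captives, suffice

We define two mechanisms. $\mathtt{Anchor}$ runs all three phases below, and $\mathtt{Spare}$ skips Phase 2. Both use a *forecast*: for each applicant, a distribution on types within total variation distance $\varepsilon=\delta/(16m^2)$ of the true one. Let $R=\lceil\log n\rceil$, and let $\beta=O(\log n)$ be as chosen in Lemma 3.3.

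An applicant *clinches* an outcome when she takes it permanently. In $\mathtt{Offer}(G,w)$, where $\emptyset\in G$ and $w\notin G$, she either clinches an element of $G$ or *waits* at school $w$. She waits exactly when she prefers $w$ to all of $G$. If she is later *released*, she clinches her favorite element of $G$. The *load* of a school counts those who have clinched it or are waiting at it. A school is *overloaded* if its load exceeds its capacity.

The mechanisms maintain a box $\{z:\ell\le z\le u\}$ of cutoffs. Applicant $i$ is *in doubt* at $x$ if $\ell_x<\rho_x(i)\le u_x$. Let $U$ be the set of real applicants in doubt somewhere. Anyone outside $U$ has the same budget set throughout the box.

**Phase 1: narrowing the cutoffs.** Start with the box $[0,2n]^X$ and repeat the following $\lceil\log_2 2n\rceil$ times.

1. For $z$ in the box, let $\hat D(z)$ be the sum of the clinches so far, the forecast expected demand of $U$ at $z$, and the fictitious demand at $z$. Keep those $z$ with $\|\hat D(z)-q\|_\infty\le r$, where $r=2\varepsilon|U|+\beta$. Replace the box by the smallest box containing them, or halt if there are none.
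2. Consider in turn each applicant who has just left $U$. If fewer than $R$ applicants with her budget set have been *set aside*, set her aside without asking her anything. Otherwise she clinches her favorite outcome in her budget set that is not a full school.

Afterwards, halt if anyone is in doubt at two schools.

**Phase 2: choosing anchors.** Call a school *roomy* if it now has at least as many free seats as there are unasked applicants. Let $S$ be the set of all other schools. While $S$ is nonempty:

1. Choose an unasked set-aside applicant whose budget set $B$ meets $S$ in a single school $x$. Halt if there is none.
2. Give her $\mathtt{Offer}(B\setminus\{x\},x)$. If she waits, she becomes the *anchor* of $x$, and $x$ is removed from $S$.
3. Halt if any school is overloaded.

**Phase 3: rejection chains.** For each unasked applicant $i$ in turn:

1. If she is in doubt at $w$, give her $\mathtt{Offer}(B_i(\ell),w)$. Otherwise she clinches her favorite element of $B_i(\ell)$.
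2. While some school is overloaded, release the lowest-priority non-anchor waiting there. Halt if there is none.

**Ending.** On halting or finishing, $\mathtt{Anchor}$ releases the anchor of an overloaded school for as long as such a school exists. In both mechanisms, everyone still waiting then receives the school at which she waits. Any unasked applicants pick in turn from the free seats and $\emptyset$.

**Theorem 3.1.** *In any large market, $\mathtt{Spare}$ outputs the DA matching with probability $1-\tilde O(n^{-1/2})$. If $\sigma\to\infty$ in probability, then $\mathtt{Anchor}$ does so with probability $1-o(1)$.*

We first check the properties that hold at every profile.

**Lemma 3.2.** *Both mechanisms are OSP. $\mathtt{Spare}$ has one spare seat, and $\mathtt{Anchor}$ is feasible.*

*Proof.* A move whose actions are all clinches is clearly OSP. In $\mathtt{Offer}(G,w)$, a type that clinches gets its favorite element of $G\cup\{w\}$, and no other outcomes are possible. A type $t$ that waits gets $w$ or $\mathrm{fav}_t(G)$, while every other action yields an element of $G$.

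Phase 1 causes no overload. Later, a new applicant is asked only when there is no overload, and each release removes an applicant from an overloaded school. So the total excess never exceeds one.

In $\mathtt{Anchor}$, a roomy school is never overloaded. A school still in $S$ has gained no load since Phase 1. Hence any overloaded school has an anchor. The anchor of $x$ can clinch only $\emptyset$, a roomy school, or a school anchored before $x$. The final releases therefore move through schools anchored strictly earlier each time, and they end with no overload. ∎

**Lemma 3.3.** *For suitable $\beta,W=O(\log n)$, the following holds with probability at least $1-1/n$. All rounds of Phase 1 are completed, every clinch in them agrees with DA, and the final box contains $z^*$ and has sides of length at most $W$.*

*Proof.* Fix a box in $[0,2n]^X$ with $k=|U|\ge 1$, a point $z$ in it, and a school $x$. By Hoeffding's inequality, the demand of $U$ for $x$ at $z$ is within $\varepsilon k+\beta_0$ of its mean, except with probability

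$$2\exp\big(-2(\varepsilon k+\beta_0)^2/k\big)\le 2e^{-8\varepsilon\beta_0}.$$

There are at most $m(2n+1)^{3m}$ such choices. So for some $\beta_0=O(\log n)$, all these bounds hold together with probability at least $1-1/n$. Assume that they do, and put $\beta=\beta_0+2^mR$.

Suppose that at the start of a round the box contains $z^*$ and all clinches agree with DA. Each clinch then equals that applicant's demand throughout the box. Forecast error changes the mean demand of $U$ by at most $\varepsilon|U|$, and $\hat D$ omits at most $2^mR$ set-aside applicants. Hence $\|\hat D-D\|_\infty\le r$ on the box, and $z^*$ is kept. Each applicant who now clinches has budget set $B_i(z^*)$. Her DA outcome is still available, because all earlier clinches agree with DA. This completes the induction.

Now let $z,z'$ both be kept. Each rank in $(z_x,z'_x]$ at $x$ is held by a fictitious applicant or a member of $U$, who has type $(x)$ with forecast probability at least $\delta/2$. Taking forecast expectations in (1), applicant by applicant, gives

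$$\frac\delta2\sum_{x}(z'_x-z_x)^+\le 2mr.$$

If the longest side of the old box is $s$, then $|U|\le ms$. So the longest side of the new box is at most $4mr/\delta\le s/2+4m\beta/\delta$. We may take $W=1+8m\beta/\delta$. ∎

**Lemma 3.4.** *Suppose that after Phase 1 the box contains $z^*$, all clinches agree with DA, and nobody is in doubt at two schools. Then the output is the DA matching, unless step 1 of Phase 2 halts.*

*Proof.* An applicant who clinches at her first move takes her favorite in $B_i(u)$, and it lies in $B_i(\ell)$. So it is her DA outcome. An anchor waits at her DA outcome. Any other applicant waiting at $x$ has DA outcome $x$ if $\rho_x(i)\le z_x^*$. Otherwise her DA outcome is what she would clinch on release.

Suppose that all clinches so far agree with DA and that $x$ is overloaded. Someone in its load does not get $x$ under DA, and she must be a non-anchor waiting with $\rho_x(i)>z^*_x$. So no overload occurs in Phase 2. In Phase 3 there is always someone to release, and the released applicant has $\rho_x(i)>z_x^*$ and clinches her DA outcome. By induction, Phase 3 finishes.

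Next, every non-anchor still waiting at $x$ outranks everyone released from $x$. Indeed, each release removes the lowest such applicant, and after the first release $x$ stays full. A newcomer ranked below a released applicant is therefore released at once.

Let $z'_x$ be the maximum of $z^*_x$ and the ranks of those still waiting at $x$. Then $z^*\le z'\le u$, and by the previous paragraph the output gives everyone her demand at $z'$. If $z'_x>z^*_x$, then $z_x'\le n$, so $D_x(z')$ is the load of $x$ and is at most $q_x$. Otherwise $D_x(z')\le D_x(z^*)=q_x$. Lemma 2.2 now gives $z'=z^*$. ∎

*Proof of Theorem 3.1.* Let $L=mW+2^mR$. With probability $1-\tilde O(n^{-1/2})$, the conclusion of Lemma 3.3 holds and $z^*$ is $L$-generic. Call this the good event. On it, anyone in doubt at $x$ is near $x$. So (G1) and Lemma 3.4 prove the claim for $\mathtt{Spare}$.

For $\mathtt{Anchor}$, we bound the probability that step 1 of Phase 2 halts on the good event. At most $L$ applicants are unasked after Phase 1. By (G2), a non-selective school has more than $L$ empty seats under DA, so it is roomy. Thus $S$ always consists of selective schools.

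We claim that at least $\min(R,\sigma)$ applicants captive in $S$ were set aside. This is immediate if no captive is in $U$. If one is, then by (G3) more than $L\ge|U|+R$ applicants share her budget set at $z^*$, and $R$ of them were set aside. So step 1 can halt only after Phase 2 has made at least $\min(R,\sigma)$ offers.

Each offer goes to an applicant who has never been asked. Given the history, she waits with probability at least $\delta$. At most $m$ applicants wait in Phase 2, so its expected number of offers is at most $m/\delta$. By Markov's inequality, for each fixed $J$ the failure probability is at most $\Pr[\sigma<J]+m/(\delta J)+o(1)$. Let $n\to\infty$ and then $J\to\infty$. ∎

## 4 Proof of main theorem

The negative half consists of three results, proved in Appendix B.

**Theorem 4.1.** *In a large market, every strategyproof rule $f$ satisfies*
$$\Pr[f(P)\ne\mathrm{DA}(P)]\le(1+m/\delta)\Pr[f(P)\text{ is unstable}].$$

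**Theorem 4.2.** *For every integer $K\ge0$ there is $\kappa=\kappa(m,\delta,K)>0$ such that, in a large market, every feasible OSP mechanism differs from DA with probability at least $\kappa\Pr[\sigma\le K]-o(1)$.*

**Theorem 4.3.** *There is a large market with two schools in which every OSP mechanism, feasible or not, differs from DA with probability $\Omega(n^{-1/2})$.*

*Proof of the Main Theorem.* The claims about one spare seat follow from Theorem 3.1, Lemma 3.2 and Theorem 4.3. Theorem 3.1 shows that (4) implies (3). Lemma 3.2 shows that (3) implies (2). Theorem 4.1 shows that (2) implies (1), and Theorem 4.2 that (1) implies (4). ∎

**Corollary 4.4.** *The equivalent conditions fail in example $(*)$. They hold in each of the following cases.*

*(a) There are two schools.*

*(b) For some $\theta>0$, with probability $1-o(1)$ every selective school has $z^*_x\le(1-\theta)n$. In addition, for each $x$, the number of applicants in the top $\delta n$ at $x$ and the bottom $\theta n$ at all other schools tends to infinity.*

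The second requirement in (b) holds with high probability when each school ranks applicants by an independent uniform lottery.

*Proof.* In $(*)$, set every cutoff to $5n/6$. Then $n/2$ applicants clear all three cutoffs, and each pair of schools is the only pair available to another $n/6$. The expected demand for each school is $\frac n2\cdot\frac14+\frac n3\cdot\frac13=\frac{17n}{72}$. By Lemma A.1, with high probability each $z^*_x$ is $5n/6+o(n)$, so nobody is captive in $X$.

In (a), a single selective school has at least $\delta n$ captives. If both schools are selective, apply (G3) with $L=\lceil\log n\rceil$ to the applicant of rank $z^*_x$ at $x$. One of the two sets there contains exactly one school, so $X$ has more than $L$ captives.

In (b), the applicants described are captive in every set of selective schools that contains $x$. ∎

## A Key technical lemmas

We show that $z^*$ is confined to a cube of side about $\sqrt n$ and is spread out within it.

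**Lemma A.1.** *Some fixed cube of side $O(\sqrt{n\log n})$ contains $z^*$ with probability at least $1-1/n$. It also contains every $z$ with $\mathbb E D(z)=q$.*

*Proof.* By Hoeffding's inequality and a union bound, there is $r=O(\sqrt{n\log n})$ such that, with probability at least $1-1/n$, we have $\|D-\mathbb ED\|_\infty\le r$ on $[0,2n]^X$. Then $z^*$ lies in the fixed set $\{z:\|\mathbb ED(z)-q\|_\infty\le r\}$. Taking expectations in (1) shows that two points of this set differ by at most $2mr/\delta$ in each coordinate. ∎

**Lemma A.2.** *Uniformly in $z$:*

*(a) $\Pr[D(z)=q]=O(n^{-m/2})$.*

*(b) For each $k$ there is $\gamma>0$ such that, if the event $E$ prescribes the types of at most $k$ applicants, then*
$$\Pr[E\text{ and }D(z)=q]\ge\gamma\Pr[D(z)=q]-e^{-\Omega(n)}.$$

*Proof.* We may assume $z\ge q$, since otherwise $D(z)\neq q$. Choose disjoint sets $I_x$ of $\lfloor\delta n/(2m)\rfloor$ applicants ranked in the top $q_x$ at $x$, avoiding the prescribed applicants. Generate the type of each $i\in I_x$ as follows. With probability $2\delta$, a fair coin decides between $(x)$ and $()$. Otherwise her type is drawn from the residual distribution.

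Condition on everything except the results of the coins. Then $D_x(z)=d_x+\mathrm{Bin}(N_x,\frac12)$, where $d_x$ and $N_x$ are fixed and the binomials are independent. Except with probability $e^{-\Omega(n)}$, every $N_x$ is $\Omega(n)$. Each value of each binomial then has probability $O(n^{-1/2})$, which proves (a).

Overwriting the prescribed applicants' types changes each $d_x$ by at most $k$. If $q_x-d_x\in[N_x/3,2N_x/3]$ for all $x$, this multiplies the conditional probability of $D(z)=q$ by at least $3^{-km}$. Otherwise that probability was $e^{-\Omega(n)}$ to begin with. Since types are independent and $\Pr[E]\ge\delta^k$, (b) holds with $\gamma=\delta^k3^{-km}$. ∎

*Proof of Lemma 2.5.* Enlarge the cube of Lemma A.1 to have $s=\Theta(\sqrt{n\log n})$ values per coordinate. We count its non-generic points.

For (G1), fix schools $x,y$. At most $s+2L$ applicants are near $x$ at some point of the cube. Each is near both schools for at most $(2L+1)^2$ values of $(z_x,z_y)$. This gives $O(L^2s^{m-1})$ points. Condition (G2) fails at $O(Ls^{m-1})$ points.

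For (G3), fix $x$, the other cutoffs, and a set $B\not\ni x$. List the applicants with $B_i(z)\setminus\{x\}=B$ in order of rank at $x$. A violation means that one of them is near $x$, while at most $L$ of them lie on one side of $z_x$. Then $z_x$ is within $L$ of the rank of one of the first $L+1$ or last $L+1$ applicants listed. This again gives $O(L^2s^{m-1})$ points.

By Lemma 2.2, $\Pr[z^*=z]\le\Pr[D(z)=q]$. So by Lemma A.2(a), $z^*$ is non-generic with probability at most $1/n+O(L^2s^{m-1}n^{-m/2})=\tilde O(n^{-1/2})$. ∎

## B Proofs of Theorems 4.1, 4.2 and 4.3

We compare the probabilities of sets of profiles as follows.

**Lemma B.1.** *Suppose that each $P\in\mathcal A$ can be turned into some $P'\in\mathcal B$ by changing the type of one applicant, who lies in a set of at most $k$ applicants determined by $P'$. Then $\Pr[\mathcal A]\le(k/\delta)\Pr[\mathcal B]$.*

*Proof.* For fixed $P'$ and $i$, the profiles that agree with $P'$ outside $i$ have total probability at most $\Pr[P']/\delta$. Sum over $P'$ and $i$. ∎

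### B.1 Proof of Theorem 4.1

Suppose $\nu=f(P)$ is stable and differs from $\mu=\mathrm{DA}(P)$. Some applicant prefers her school $x$ under $\mu$ to her outcome under $\nu$, so everyone at $x$ under $\nu$ outranks her. The lowest-priority applicant $i$ at $x$ under $\mu$ therefore does not get $x$ under $\nu$. Hence she prefers $x$ to $\nu(i)$.

Obtain $P'$ by moving $\emptyset$ to just below $x$ in her ranking. DA runs as before, so $\mathrm{DA}(P')=\mu$. Every stable matching at $P'$ matches $i$ to an acceptable school no better than $x$, that is, to $x$. By strategyproofness, $f(P')$ does not give her $x$. So $f(P')$ is unstable. At most $m$ applicants have the lowest priority at their school in $\mathrm{DA}(P')$, and Lemma B.1 completes the proof. ∎

### B.2 Proof of Theorem 4.2

Fix a feasible OSP mechanism, and let $\eta$ be the probability that it differs from DA. Let $p=\Pr[\sigma\le K]$. Fix a nonempty set $S$ such that, with probability at least $2^{-m}p$, all schools in $S$ are selective and at most $K$ applicants are captive in $S$. Constants may now depend on $K$.

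**Step 1: profiles with short rejection chains.** Let $Z$ be the set of $(K+4)$-generic $z\in[0,2n]^X$ such that $z_x<n$ for all $x\in S$, and at most $K$ applicants have $|B_i(z)\cap S|=1$. Call these applicants the *captives*. Call the real applicants with $|\rho_x(i)-z_x|\le4$ the *pads* of $x$. A profile is *padded at $z\in Z$* if:

- $D(z)=q$;
- every captive has type $()$;
- for every $x\in X$, every pad of $x$ has type $(x)$.

These prescriptions are consistent. By (G1) nobody is a pad of two schools, and by (G3) no pad is a captive. There are at most $9m$ pads.

**Lemma B.2.** *If $P$ is padded at $z$ and $P'$ differs from $P$ in $k\le3$ types, then $\|z^*(P')-z\|_\infty\le k$.*

*Proof.* Let $z'=z^*(P')$, and let $D$ denote demand under $P$. For any set $Y$ of schools, $\sum_{x\in Y}D_x(z')$ is within $k$ of $\sum_{x\in Y}q_x=\sum_{x\in Y}D_x(z)$. Apply (1) to $(z,z')$ and to $(z',z)$. It follows that the cutoff of each school $x$ passes at most $k$ holders of type $(x)$. The first four holders in either direction have that type. ∎

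Taking $k=0$ shows that a profile is padded for at most one $z$. Summing Lemma A.2(b) over $Z$ and using Lemma 2.5, we get

$$\Pr[P\text{ is padded}]\ \ge\ \gamma\Pr[z^*\in Z]-o(1)\ \ge\ \gamma2^{-m}p-o(1). \tag{2}$$

Lemma B.2 also controls menus at all profiles within two changes of a padded one. A non-pad has menu $B_i(z)$. A pad of $x$ has menu $B_i(z)\cup\{x\}$ or $B_i(z)\setminus\{x\}$, and by (G3) neither set meets $S$ in exactly one school. Thus, across these profiles:

- **(M1)** Only a captive can have a menu that meets $S$ in exactly one school.
- **(M2)** Each pad of $x\in S$ has a fixed school of $S\setminus\{x\}$ in all her menus.

Call a profile *calm* if changing any one type alters the menus of at most $9m$ applicants. Every profile within one change of a padded profile is calm.

**Step 2: the mechanism rarely rules out a correct outcome.** Let $h$ be on the path of $P$. Applicant $i$ is *doomed* at $h$ if some $t\in T_i(h)$ cannot receive $\mathrm{fav}_t(A_i(P))$ below $h$. The profile $P$ is *clean* if nobody is doomed anywhere on its path. Applying this at the leaf shows that the mechanism agrees with DA on clean profiles.

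**Lemma B.3.** *$\Pr[P\text{ is calm but not clean}]=O(\eta)$.*

*Proof.* For any profile, order the applicants by when they first become doomed, breaking ties by index. Given a calm unclean $P$, let $i$ come first, doomed at $h$ through type $t$. Then $P'=(t,P_{-i})$ passes through $h$, and the mechanism differs from DA at $P'$.

An applicant with the same menu at $P$ and $P'$, such as $i$, is doomed at the same nodes up to $h$ in both. So $i$ is among the first $9m+1$ applicants in the order for $P'$. Apply Lemma B.1. ∎

**Step 3: what OSP guarantees on a clean path.** Applicant $i$ is *settled* at $h$, with respect to $P$, if the outcomes $\mathrm{fav}_t(A_i(P))$ for $t\in T_i(h)$ are either all the same school of $S$ or all outside $S$. She is *secured* at $h$ if some $t\in T_i(h)$ can receive only schools of $S$ below $h$. Any choice of types from the sets $T_i(h)$ leads to a leaf below $h$. So by feasibility, at most $\sum_{x\in S}q_x$ applicants are secured at any node.

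**Lemma B.4.** *Let $P$ be clean, let $h$ be on its path, and let $A=A_i(P)$.*

*(a) If $x\notin A$, $y\in A$ and $(x,y)\notin T_i(h)$, then no leaf below $h$ gives $x$ to $i$. Here $(x,\emptyset)$ means $(x)$.*

*(b) If $i$ is settled at $h$ and $\mathrm{DA}_i(P)=x\in S$, then each $t\in T_i(h)$ can receive only $x$ or $\mathrm{fav}_t(A\setminus\{x\})$ below $h$.*

*(c) If in addition $|A\cap S|\ge2$, then $i$ is secured at $h$.*

*Proof.* Take $t'\notin T_i(h)$ and put $o'=\mathrm{fav}_{t'}(A)$. Since $P$ is clean, $t'$ can receive $o'$ below the node where it left the path. Suppose $t\in T_i(h)$ can receive $o$ below $h$. Applying OSP at that node to both types gives

$$o\succeq_t o'\qquad\text{and}\qquad o'\succeq_{t'}o. \tag{3}$$

For (a), use the second relation with $t'=(x,y)$.

For (b), every type whose favorite in $A$ is not $x$ lies outside $T_i(h)$. This includes the type $(w)$ for each school $w\notin A$, so (a) gives $o\in A$. It also includes a type that ranks any given element of $A\setminus\{x\}$ first. So by (3), $t$ weakly prefers $o$ to every such element.

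For (c), take $y\in A\cap S$ with $y\ne x$. If $(x,y)\in T_i(h)$, then by (b) this type can receive only $x$ or $y$. Otherwise, (3) with $t'=(x,y)$ gives $o\succeq_t x$, and then (b) forces $o=x$. ∎

**Step 4: the last applicant to settle.** Let $P$ be padded and clean. Let $M$ be the set of applicants whom DA matches into $S$. Then $|M|=\sum_{x\in S}q_x$, and $M$ contains no captive. Members of $M$ are unsettled at the root, and everyone is settled at the leaf.

Let $h$ be the last node on the path at which some non-captive is unsettled. Only the mover's type set changes at a node, so there is exactly one such non-captive. Call her $j$, and write $P^t=(t,P_{-j})$.

**Lemma B.5.** *For some $t\in T_j(h)$, the profile $P^t$ is not clean.*

*Proof.* Suppose all these profiles are clean. They all pass through $h$. By Step 1, DA behaves as follows on each of them. Every non-pad other than $j$ keeps her outcome from $P$. Each $x\in S$ is full, and its pads other than $j$ take its remaining seats in priority order.

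*Case 1: $\mathrm{DA}_j(P)=x\in S$.* Since $j$ is unsettled, some $t\in T_j(h)$ gives her another outcome. Then some pad $e\ne j$ of $x$ is unmatched at $P$ but gets $x$ at $P^t$. Her menu at $P$ omits $x$, and by (M2) it contains some $y\in S$. She is settled at $h$ with an outcome outside $S$, so $(x,y)\notin T_e(h)$. By Lemma B.4(a), no leaf below $h$ gives her $x$. This contradicts the cleanness of $P^t$.

*Case 2: $\mathrm{DA}_j(P)\notin S$.* The menu of $j$ is the same at every $P^t$. Among the nodes on the paths of these profiles, take a deepest node $g$ at which $j$ is unsettled. It lies at or below $h$, and by cleanness it is not a leaf. By the choice of $g$, applicant $j$ moves there and is settled at each child.

Choose $t,t'\in T_j(g)$ with $\mathrm{DA}_j(P^t)=y\in S$ and $\mathrm{DA}_j(P^{t'})\ne y$. Let $g^+$ be the child containing $t$. Let $e$ be the lowest-priority pad of $y$ in $M$, whom $j$ displaces at $P^t$. We show that everyone in $M\cup\{j\}$ is secured at $g^+$.

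Each applicant in $M\setminus\{e\}$ has the same outcome and the same menu at $P^t$ as at $P$. These applicants and $j$ are therefore settled at $g^+$ with respect to $P^t$. By (M1) and Lemma B.4(c), they are secured.

It remains to consider $e$. By (M2), some $x\in S\setminus\{y\}$ is in her menus at both $P$ and $P^t$. Her menu at $P^t$ omits $y$. Yet she gets $y$ at $P^{t'}$, whose leaf is below $g$. So Lemma B.4(a), applied to $P^t$ at $g$, shows that $(y,x)\in T_e(g)=T_e(g^+)$. Lemma B.4(b), applied to $P$ at $h$, shows that this type can receive only $y$ or $x$. Hence $e$ is secured too.

Thus $|M|+1$ applicants are secured at $g^+$, which contradicts feasibility. ∎

To finish, take the calm unclean profile $P^t$ given by Lemma B.5. With respect to $P^t$, applicant $j$ is unsettled at $h$. Anyone else unsettled there is a captive or a pad. Order the applicants by when they settle on the path of $P^t$, breaking ties by index and placing last those who never settle. Then $j$ is among the last $K+9m+1$, and this set is determined by $P^t$.

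By Lemmas B.1 and B.3, the padded clean profiles have probability $O(\eta)$. By Lemma B.3, so do the padded unclean profiles. Comparing with (2) gives $\eta\ge\kappa p-o(1)$. ∎

### B.3 Proof of Theorem 4.3

Take two schools of capacity $q_1=q_2=\lfloor n/6\rfloor$ and uniformly random types. Divide the applicants into triples, placing any remainder last. Both schools rank the triples in the same order. Within a triple $\{a,b,c\}$, school 1 ranks $a\succ b\succ c$ and school 2 ranks $c\succ b\succ a$.

For $k<\lfloor n/3\rfloor$, let $E_k$ be the event that each school is the top choice of exactly $q_1-1$ applicants in the first $k$ triples. On $E_k$, the next triple competes for one seat at each school. Let $F_k\subseteq E_k$ be the event that, in addition, this triple has types

$$a\in\{(2),(2,1)\},\qquad b\in\{(1,2),(2,1)\},\qquad c\in\{(1),(1,2)\}.$$

The events $F_k$ are disjoint, because this triple adds three top choices. Also $\Pr[F_k]=\Omega(\Pr[E_k])$.

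Fix the types outside the triple so that $E_k$ holds. Following the pruning argument of [Li17, AG18, Tho21], we show that an OSP mechanism errs on at least one of the eight resulting profiles. Suppose it does not. DA is not constant on them, so there is a first node at which their paths separate. There one of $a,b,c$ separates her two types. Each possibility violates OSP:

| Mover and true type | Truth leaves her unmatched when | Her other type gets an acceptable school when |
|---|---|---|
| $a=(2)$ | $b=(2,1),\ c=(1)$ | $b=(1,2),\ c=(1)$ |
| $b=(1,2)$ | $a=(2,1),\ c=(1,2)$ | $a=(2),\ c=(1)$ |
| $c=(1)$ | $a=(2),\ b=(1,2)$ | $a=(2),\ b=(2,1)$ |

Hence the mechanism errs with probability $\Omega(\sum_k\Pr[E_k])$.

Finally, list the applicants triple by triple, and consider the first $2q_1-2$ whose top choice is a school. With probability $1-o(1)$, they all occur among the first $3n/4$ applicants. Given their positions, they split evenly between the schools with probability $\Theta(n^{-1/2})$. With probability at least $1/9$, the at most two applicants who complete the last one's triple rank $\emptyset$ first. Some $E_k$ then holds, so $\sum_k\Pr[E_k]=\Omega(n^{-1/2})$. ∎

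## C Extension to preferences without full support

Here we drop full support, at the cost of excluding a vanishing fraction of capacity vectors. This covers, for instance, applicants who always find every school acceptable.

**Theorem C.1.** *Fix $m$. Take any priorities and any known independent type distributions. For each $q\in\{1,\dots,n\}^X$ there is an OSP mechanism with one spare seat, such that the probability of differing from DA, averaged over $q$, is $\tilde O(n^{-1/5})$.*

*Proof.* Run $\mathtt{Spare}$ with the true distributions as the forecast, with nobody set aside, and with $r=1+\lfloor C\sqrt{|U|\log n}\rfloor$ for a large constant $C$. Update the box as follows.

- The new upper corner $u'$ is the greatest $z$ in the box with $\hat D(z)\le q+r\mathbf 1$.
- The new lower corner $\ell'$ is the greatest $z$ in the box such that every $x$ has $z_x=\ell_x$ or $\hat D_x(z)\le q_x-r$.

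Both families are closed under coordinatewise maximum. Halt if the first is empty or if $\ell'\not\le u'$. Lemma 3.2 still applies.

By Hoeffding's inequality, with probability at least $1-1/n$, the demand of $U$ is within $r$ of its mean at every point of every box. This event does not involve $q$. Fix a profile in it, and write $z^*(q)$ for its DA cutoffs at capacities $q$. We bound the fraction of $q$ on which the mechanism fails. Let $s_0=O(\sqrt{n\log n})$ be the largest possible value of $2r$. Discard the $\tilde O(n^{-1/2})$ fraction of $q$ having a coordinate below $s_0$.

Suppose inductively that the box contains $z^*(q)$ and all clinches agree with DA. Then $\|\hat D-D\|_\infty\le r$ on the box. We claim that

$$z^*(q-2r\mathbf 1)\ \le\ \ell'\ \le\ z^*(q)\ \le\ u'\ \le\ z^*(q+2r\mathbf 1). \tag{4}$$

The first inequality holds because $\max(\ell,z^*(q-2r\mathbf1))$ lies in the family defining $\ell'$. The second holds because $D(\max(\ell',z^*(q)))\le q$. The third holds because $z^*(q)$ lies in the family defining $u'$. The fourth holds because $D(u')\le q+2r\mathbf 1$. The induction now continues as in Lemma 3.3.

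The function $\phi(q)=\|z^*(q)\|_1$ is nondecreasing, and it is at most $3mn$ on $[0,2n]^X$. Put $\lambda=n^{1/5}$. Call $q$ *steep* if $\phi(q+s\mathbf1)-\phi(q-s\mathbf1)>\lambda s$ for some integer $1\le s\le s_0$.

On each line parallel to $\mathbf 1$, greedily choose disjoint intervals $[q-s\mathbf 1,q+s\mathbf 1]$ that witness steepness, longest first. Their radii sum to at most $3mn/\lambda$, and tripling their lengths covers every steep point on the line. At most $mn^{m-1}$ such lines meet $\{1,\dots,n\}^X$. So the fraction of steep $q$ is $O(1/\lambda)$.

If $q$ is not steep, put $w=\|u-\ell\|_1\ge|U|$. By (4), each round replaces $w$ by at most $2\lambda r\le w/2+O(\lambda^2\log n)$. Thus the final box has sides at most $W'=O(\lambda^2\log n)$. By Lemma 3.4, the mechanism succeeds unless some applicant is ranked within $W'$ of the cutoffs $z^*(q)$ at two schools.

Only $O(W'^2n^{m-1})$ vectors in $[0,2n]^X$ have such an applicant. The map $q\mapsto z^*(q)$ is injective, since $D(z^*(q))=q$. So the fraction of capacity vectors on which the mechanism fails is

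$$\tilde O\big(n^{-1/2}+1/\lambda+\lambda^4/n\big)=\tilde O(n^{-1/5}).\qquad∎$$
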